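# A short proof of the two-weight Schatten class theorem for Riesz commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacey, Li, Wick and Wu proved that, for $A_2$ weights $\mu,\lambda$, the Schatten norm of $[b,R_j]:L^2_\mu\to L^2_\lambda$ is comparable to the $\ell^p$ norm of the weighted mean oscillations of $b$. We give a short elementary proof. Both directions follow from one estimate for a Gram matrix, and the only properties of the weights that we use follow from the $A_2$ condition by Cauchy–Schwarz. The weak-type endpoint theorem follows by interpolation. We also show that the accompanying assertion that $b$ must be constant when $p\le n$ fails for general $A_2$ weights, and we prove a sharp replacement.

## 1. Introduction

Let $\mathcal D$ be any dyadic system in $\mathbb R^n$. For a cube $Q$, write $c_Q$ for its centre, $\ell(Q)$ for its side length, $b_Q$ for the mean of $b$ over $Q$, and $w(Q)=\int_Qw$. Let $\mu,\lambda\in A_2$ and $\nu=\mu^{1/2}\lambda^{-1/2}$. For a complex-valued $b\in L^1_{\rm loc}$, put
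$$
Q^*=20\sqrt n\,Q,\qquad r_Q=\frac1{\nu(Q^*)}\int_{Q^*}|b-b_{Q^*}|,\qquad r=(r_Q)_{Q\in\mathcal D}.
$$
The weighted Besov norm of [LLWW] is $\|b\|_{\mathbf B^p_\nu}=\|r\|_{\ell^p}$.

**Theorem 1.** *Let $n\ge1$, $1\le j\le n$, $1<p<\infty$ and $b\in L^1_{\rm loc}(\mathbb R^n)$. Then $[b,R_j]\in S^p(L^2_\mu,L^2_\lambda)$ if and only if $r\in\ell^p$, and*
$$
\|[b,R_j]\|_{S^p(L^2_\mu,L^2_\lambda)}\approx\|r\|_{\ell^p}.
$$
*The constants depend only on $n$, $p$, $[\mu]_{A_2}$ and $[\lambda]_{A_2}$.*

The main theorem of Lacey, Li, Wick and Wu [LLWW, Theorem 1.2] is the case $n\ge2$, $p>n$, $b\in{\rm VMO}_\nu$.

### Previous proofs

The unweighted theorem is due to Peller [P] for $n=1$ and to Janson and Wolff [JW] for $n\ge2$. Rochberg and Semmes [RS] formulated it in terms of oscillation sequences. The two-weight case $n=1$, $p=2$ is in [LLW1]. I know of two proofs for two weights and $p>n\ge2$.

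* In [LLWW], $R_j$ is represented as an average of dyadic shifts [PTV]. The proof uses the weighted boundedness of these shifts, a decomposition into paraproducts, Haar characterisations of the Besov norm, and adjacent dyadic systems.
* Li, Liang, Shen and Wick [LLSW, Theorem C] treat the more general case of two matrix weights. Their upper bound expands the kernel by a Whitney decomposition and Fourier series, and groups the Haar terms of the symbol by generation. Their lower bound uses complex medians.

For a single weight, see Gong, Li and Wick [GLW], Hytönen [H], and Hytönen and Quan [HQ]. The last two papers treat general singular integrals by means of a dyadic representation theorem.

Both two-weight proofs, like those of [H] and [HQ], rest on the Rochberg–Semmes theorem on nearly weakly orthonormal (NWO) sequences. That theorem is proved by Carleson embedding and finite-rank approximation. Its hypothesis is verified using the reverse Hölder inequality and the maximal theorem.

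### What is new

The proof below uses none of this machinery, not even the $L^2$ boundedness of $R_j$. There are two simplifications.

1. The NWO theory is replaced by a direct estimate of a Gram matrix (Lemma 3). It gives both the upper and the lower bound.
2. Dyadic shifts and Fourier expansions are replaced by a scaling identity, (6), which writes the Riesz kernel with two rank-one terms for each ball.

The complete proof is in Sections 2–5. From outside it takes only the Lebesgue differentiation theorem and the textbook facts (S1)–(S3) below. Section 6 treats the two endpoint statements of [LLWW] and is not needed for Theorem 1.

Several ideas are borrowed. Testing against localised families, and summing rank-one operators built from them, is the strategy of [RS]. Lemma 2 is a weighted form of an averaging estimate from that paper, and Lemma 3 is a special case of its theorem, with a different proof. Splitting by the gap between generations was used for paraproducts in [PS] and [LLW2], and for the symbol in [LLSW]. Writing a radial kernel as a superposition of balls goes back to Fefferman and de la Llave [FL]. The lower bound uses the median method of [LOR], applied to Schatten classes in [FLL].

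## 2. Preliminaries

Until Section 6.2 we assume $1<p<\infty$. Implicit constants depend only on $n$, $p$ and $M=\max([\mu]_{A_2},[\lambda]_{A_2})$. We write $\|\cdot\|_p$ for the $\ell^p$ norm of a sequence and for the $S^p$ norm of an operator. The operator $e\otimes f$ is $g\mapsto\langle g,f\rangle e$.

**Schatten norms.** We use the following facts about bounded operators between Hilbert spaces [S, Chapters 1–3].

* **(S1)** $\|S\|_p=\sup\{|\operatorname{tr}(SX)|: X\text{ of finite rank},\ \|X\|_{p'}\le1\}$. In particular, the triangle inequality holds for weakly convergent sums and integrals.
* **(S2)** $\|UU^*\|_p=\|U^*U\|_p$, and $\|UV^*\|_p^2\le\|UU^*\|_p\|VV^*\|_p$ (Hölder's inequality).
* **(S3)** If $\|G\xi\|\le\|D\xi\|$ for all $\xi$, then $\|G\|_p\le\|D\|_p$.

**Weights.** The letter $w$ denotes any of $\mu,\mu^{-1},\lambda,\lambda^{-1}$. Thus $|Q|^2\le w(Q)\,w^{-1}(Q)\le M|Q|^2$ for every cube $Q$. For $E\subset Q$, Cauchy–Schwarz gives $|E|^2\le w(E)\,w^{-1}(Q)$, so
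$$
w(E)\ge M^{-1}(|E|/|Q|)^2\,w(Q).
$$
Hence $w$ is doubling. Taking for $E$ a child of $Q$ shows that every other child has weight at most $\theta\, w(Q)$, where $\theta=1-4^{-n}M^{-1}<1$. Therefore
$$
w(P)\le\theta^m\,w(P^{(m)}),\tag{1}
$$
where $P^{(m)}$ is the $m$th dyadic ancestor of $P$.

Cauchy–Schwarz and the $A_2$ conditions also give
$$
\nu(Q)^2\le\mu(Q)\lambda^{-1}(Q)\lesssim\frac{|Q|^4}{\mu^{-1}(Q)\lambda(Q)}\le\frac{|Q|^4}{\nu^{-1}(Q)^2}\le\nu(Q)^2 .
$$
Consequently, for every cube $Q$,
$$
\nu(Q)^2\approx\mu(Q)\lambda^{-1}(Q)\approx|Q|^2\,\frac{\mu(Q)}{\lambda(Q)}.\tag{2}
$$

**The commutator.** Normalise $R_j$ to have kernel $K(x)=x_j|x|^{-n-1}$. For $f,g\in C_c^\infty$, the distribution $[b,R_j]f$ acts on $g$ by
$$
\int b\,(gR_jf+fR_jg)=\lim_{\varepsilon\to0}\iint_{|x-y|>\varepsilon}(b(x)-b(y))K(x-y)f(y)g(x)\,dy\,dx.\tag{3}
$$
As usual, the commutator is called bounded if (3) equals $\int g\,Tf$ for a bounded operator $T:L^2_\mu\to L^2_\lambda$. Then $T$ has the same singular values as the operator
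$$
C=\lambda^{1/2}\,T\,\mu^{-1/2}
$$
on unweighted $L^2$.

## 3. Sums of rank-one operators

Put $\widehat Q=5Q^*$. For $P,Q\in\mathcal D$ and $m\ge0$, write
$$
P\prec_mQ\quad\text{if}\quad \ell(P)=2^{-m}\ell(Q)\ \text{ and }\ \widehat P\cap\widehat Q\ne\emptyset .
$$
In that case $Q$ has the same size as $P^{(m)}$ and lies within distance $O(\ell(Q))$ of it. So, given $P$ and $m$, there are only $O(1)$ such cubes $Q$. By doubling, each satisfies $w(Q)\approx w(P^{(m)})$.

For a sequence $a\ge0$ on $\mathcal D$, define
$$
(A^w_ma)_Q=\sum_{P:\,P\prec_mQ}\frac{w(P)}{w(Q)}\,a_P .
$$

**Lemma 2.** $\|A^w_ma\|_p\lesssim\theta^{m/p}\|a\|_p$.

*Proof.* The cubes $P\prec_mQ$ are disjoint and lie in $3\widehat Q$, so their weights sum to $O(w(Q))$. By Hölder's inequality and then (1),
$$
\sum_Q(A_m^wa)_Q^p\lesssim\sum_Pa_P^p\sum_{Q:\,P\prec_mQ}\frac{w(P)}{w(Q)}\lesssim\theta^m\sum_Pa_P^p.\qquad\square
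$$

Call a family of functions $(e_Q)_{Q\in\mathcal D}$ *$w$-adapted* if, uniformly in $Q$,
$$
|e_Q(x)|\lesssim\Big(\frac{w(x)}{w(Q)}\Big)^{1/2}1_{\widehat Q}(x).
$$
No smoothness or cancellation is required.

**Lemma 3.** *If $(e_Q)$ is $w$-adapted and $a\ge0$ is finitely supported, then*
$$
\Big\|\sum_Qa_Q\,e_Q\otimes e_Q\Big\|_p\lesssim\|a\|_p .
$$

*Proof.* Define $U:\ell^2(\mathcal D)\to L^2$ on the standard basis by $U\delta_Q=a_Q^{1/2}e_Q$. The operator in question is $UU^*$. By (S2), it suffices to estimate the Gram matrix $G=U^*U$, whose entries are
$$
G(P,Q)=(a_Pa_Q)^{1/2}\langle e_Q,e_P\rangle .
$$
Let $G_m$ be the matrix that keeps only the entries with $P\prec_mQ$. Then
$$
G=G_0+\sum_{m\ge1}(G_m+G_m^*).
$$
By adaptedness and doubling,
$$
|\langle e_Q,e_P\rangle|^2\lesssim\frac{w(\widehat P)^2}{w(P)w(Q)}\lesssim\frac{w(P)}{w(Q)} .
$$
Each row of $G_m$ has $O(1)$ nonzero entries. Hence, for $\xi\in\ell^2(\mathcal D)$,
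$$
\|G_m\xi\|^2\lesssim\sum_{P,Q}|G_m(P,Q)|^2|\xi_Q|^2\lesssim\sum_Qa_Q\,(A_m^wa)_Q\,|\xi_Q|^2 .
$$
So $G_m$ is dominated, in the sense of (S3), by a diagonal matrix. By Cauchy–Schwarz and Lemma 2,
$$
\|G_m\|_p\lesssim\big\|(a\cdot A^w_ma)^{1/2}\big\|_p\le\|a\|_p^{1/2}\|A^w_ma\|_p^{1/2}\lesssim\theta^{m/(2p)}\|a\|_p .
$$
Summing over $m$ finishes the proof. $\square$

**Lemma 4.** *Let each of $(e_Q)$ and $(f_Q)$ be adapted to one of the four weights. Let $m\ge0$, and let $\pi:\mathcal D\to\mathcal D$ satisfy $P\prec_m\pi P$ for all $P$. Then, for every $a\in\ell^p$,*
$$
\Big\|\sum_Pa_P\Big(\frac{w(P)}{w(\pi P)}\Big)^{1/2}e_P\otimes f_{\pi P}\Big\|_p\lesssim\theta^{m/(2p)}\|a\|_p .\tag{4}
$$
*In particular, taking $m=0$ and $\pi P=P$,*
$$
\Big\|\sum_Qa_Q\,e_Q\otimes f_Q\Big\|_p\lesssim\|a\|_p.\tag{5}
$$

*Proof.* It suffices to treat finitely supported $a$; the general series then converges in $S^p$. Absorbing phases into $e_P$, we may assume $a\ge0$. The sum in (4) is $UV^*$, where
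$$
U\delta_P=a_P^{1/2}e_P,\qquad V\delta_P=\Big(a_P\frac{w(P)}{w(\pi P)}\Big)^{1/2}f_{\pi P}.
$$
We have $UU^*=\sum_Pa_P\,e_P\otimes e_P$ and $VV^*=\sum_Qa'_Q\,f_Q\otimes f_Q$, with $0\le a'\le A_m^wa$. By (S2), Lemma 3 and Lemma 2,
$$
\|UV^*\|_p^2\lesssim\|a\|_p\|A^w_ma\|_p\lesssim\theta^{m/p}\|a\|_p^2.\qquad\square
$$

## 4. The upper bound

Assume $r\in\ell^p$. We decompose the kernel
$$
k(x,y)=\lambda(x)^{1/2}\,(b(x)-b(y))\,K(x-y)\,\mu(y)^{-1/2}
$$
into sums of the form (4). Absolute convergence is checked in Step 3.

**Step 1: the Riesz kernel as a superposition of balls.** There is a constant $c_n>0$ such that, for $x\ne y$,
$$
K(x-y)=c_n\,(x_j-y_j)\int_0^\infty\!\!\int_{\mathbb R^n}1_{B(z,t)}(x)\,1_{B(z,t)}(y)\,\frac{dz\,dt}{t^{2n+2}}.\tag{6}
$$
Indeed, the double integral equals $\int_{|x-y|/2}^\infty|B(x,t)\cap B(y,t)|\,t^{-2n-2}\,dt$. This is finite and positive, depends only on $|x-y|$, and is homogeneous of degree $-n-1$.

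The boxes $Q\times(\ell(Q)/2,\ell(Q)]$, $Q\in\mathcal D$, tile the upper half-space. In each box, substitute
$$
z=c_Q+\ell(Q)\zeta,\qquad t=\ell(Q)\tau,\qquad \omega=(\zeta,\tau)\in\Omega=[-\tfrac12,\tfrac12]^n\times[\tfrac12,1].
$$
Put $\chi_Q=1_{B(z,t)}$ and $\psi_Q(x)=\ell(Q)^{-1}(x-c_Q)_j\,\chi_Q(x)$. These functions depend on $\omega$, and both are bounded in absolute value by $2\cdot1_{3Q}$. With the finite measure $d\omega=c_n\tau^{-2n-2}\,d\zeta\,d\tau$, identity (6) becomes
$$
K(x-y)=\int_\Omega\sum_Q\frac{\psi_Q(x)\chi_Q(y)-\chi_Q(x)\psi_Q(y)}{|Q|}\,d\omega .
$$

Insert this into $k$, and in the term indexed by $Q$ write $b(x)-b(y)=(b(x)-b_Q)-(b(y)-b_Q)$. Then $k$ is the integral over $\Omega$ of a sum of four kernels. Two of them have the form
$$
h(x,y)=\sum_Q\frac1{|Q|}\,\lambda(x)^{1/2}(b(x)-b_Q)\,u_Q(x)\;v_Q(y)\,\mu(y)^{-1/2},\tag{7}
$$
with real functions satisfying $|u_Q|,|v_Q|\le2\cdot1_{3Q}$. The other two are transposes of such kernels, with $(\mu,\lambda)$ replaced by $(\lambda^{-1},\mu^{-1})$. This replacement does not change $\nu$ or $M$, and transposition preserves singular values. It therefore suffices to estimate (7), uniformly in $\omega$.

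**Step 2: telescoping the symbol.** For $x\in3Q$ and $m\ge0$, let $P_m$ be the dyadic cube of side $2^{-m}\ell(Q)$ that contains $x$. Put $P_{-1}=Q$. By Lebesgue differentiation, for almost every $x\in3Q$,
$$
b(x)-b_Q=\sum_{m\ge0}(b_{P_m}-b_{P_{m-1}}).
$$
Write $P=P_m$. Both $P_m$ and $P_{m-1}$ lie in $P^*$ and have measure at least $|P|$. So, by (2) and doubling,
$$
|b_{P_m}-b_{P_{m-1}}|\le\frac2{|P|}\int_{P^*}|b-b_{P^*}|=2r_P\frac{\nu(P^*)}{|P|}\lesssim r_P\Big(\frac{\mu(P)}{\lambda(P)}\Big)^{1/2}.
$$
Hence there are scalars $|\gamma_{P,Q}|\lesssim1$ such that, almost everywhere,
$$
(b-b_Q)1_{3Q}=\sum_{m\ge0}\ \sum_{\substack{P\subset3Q\\ \ell(P)=2^{-m}\ell(Q)}}\gamma_{P,Q}\,r_P\Big(\frac{\mu(P)}{\lambda(P)}\Big)^{1/2}1_P .
$$

For fixed $m$, a pair $(P,Q)$ occurs here exactly when $Q$ is $P^{(m)}$ or one of its $3^n-1$ neighbours. These pairs form the graphs of $3^n$ maps $\pi:\mathcal D\to\mathcal D$, each satisfying $P\prec_m\pi P$. Substituting in (7) gives
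$$
h(x,y)=\sum_{m\ge0}\sum_\pi\sum_Pr_P\Big(\frac{\mu(P)}{\mu(\pi P)}\Big)^{1/2}e^\pi_P(x)\,f_{\pi P}(y),\tag{8}
$$
where
$$
e_P^\pi=\gamma_{P,\pi P}\,\frac{\lambda^{1/2}\,u_{\pi P}\,1_P}{\lambda(P)^{1/2}},\qquad f_Q=\frac{\mu(Q)^{1/2}}{|Q|}\,\mu^{-1/2}\,v_Q .
$$
The family $(e^\pi_P)$ is $\lambda$-adapted. The family $(f_Q)$ is $\mu^{-1}$-adapted, by the $A_2$ condition. By (4), the operator with kernel $h$ has $S^p$ norm
$$
\lesssim\sum_{m\ge0}3^n\,\theta^{m/(2p)}\|r\|_p\lesssim\|r\|_p .\tag{9}
$$

**Step 3: convergence.** The absolute values of an adapted family again form an adapted family. So (9) also holds when every term of (8) is replaced by its absolute value. Let $\tilde k$ be the kernel obtained by doing this in all four kernels, adding them, and integrating over $\Omega$. The operator norm is at most the $S^p$ norm, so Tonelli's theorem gives
$$
\iint\tilde k(x,y)\,|f(y)|\,|g(x)|\,dy\,dx\lesssim\|r\|_p\|f\|_{L^2}\|g\|_{L^2}.
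$$
Thus the sums and integrals above converge absolutely, both almost everywhere and when tested against $L^2$ functions. This justifies the rearrangements.

By (9) and (S1), $k$ is the kernel of an operator $C$ with $\|C\|_p\lesssim\|r\|_p$. Since $|k|\le\tilde k$, dominated convergence in (3) shows that $T=\lambda^{-1/2}C\mu^{1/2}$ is the commutator. This proves the upper bound.

## 5. The lower bound

Assume that the commutator $T$ belongs to $S^p(L^2_\mu,L^2_\lambda)$. If $E,F$ are bounded measurable sets at positive distance, then
$$
\int_ET1_F=\int_E\int_F(b(x)-b(y))K(x-y)\,dy\,dx.\tag{10}
$$
This follows from (3) by mollifying $1_E$ and $1_F$ and using dominated convergence.

Fix $Q\in\mathcal D$. Let $Q'\subset\widehat Q$ be the translate of $Q^*$ by $-2\ell(Q^*)$ in the $j$th coordinate. Then $K(x-y)\gtrsim|Q|^{-1}$ for $x\in Q^*$ and $y\in Q'$.

Let $\beta$ be either $\operatorname{Re}b$ or $\operatorname{Im}b$, and let $\alpha$ be a median of $\beta$ on $Q'$. Put
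$$
E_\pm=\{x\in Q^*:\pm(\beta(x)-\alpha)\ge0\},\qquad F_\pm=\{y\in Q':\pm(\beta(y)-\alpha)\le0\}.
$$
Then $|F_\pm|\ge|Q'|/2$, and $\pm(\beta(x)-\beta(y))\ge|\beta(x)-\alpha|$ on $E_\pm\times F_\pm$. Taking the real or imaginary part of (10) gives
$$
\int_{E_\pm}|\beta-\alpha|\lesssim\Big|\int_{E_\pm}T1_{F_\pm}\Big| .
$$
Now $E_+\cup E_-=Q^*$, and $\int_{Q^*}|b-b_{Q^*}|\le2\int_{Q^*}|b-c|$ for every $c\in\mathbb C$. So one of the four pairs of sets just constructed, call it $(E_Q,F_Q)$, satisfies
$$
r_Q\,\nu(Q^*)\lesssim\Big|\int_{E_Q}T1_{F_Q}\Big| .
$$
By (2), it follows that
$$
r_Q\lesssim|\langle Ce_Q,f_Q\rangle|,\qquad\text{where}\quad e_Q=\frac{\mu^{1/2}1_{F_Q}}{\mu(Q)^{1/2}},\quad f_Q=\frac{\lambda^{-1/2}1_{E_Q}}{\lambda^{-1}(Q)^{1/2}} .\tag{11}
$$

These families are $\mu$-adapted and $\lambda^{-1}$-adapted, respectively. For any $S\in S^p(L^2)$ and any finitely supported $a$, (S1) and (5) with exponent $p'$ give
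$$
\Big|\sum_Qa_Q\langle Se_Q,f_Q\rangle\Big|=\Big|\operatorname{tr}\Big(S\sum_Qa_Q\,e_Q\otimes f_Q\Big)\Big|\lesssim\|S\|_p\|a\|_{p'} .
$$
Therefore
$$
\big\|(\langle Se_Q,f_Q\rangle)_Q\big\|_p\lesssim\|S\|_p.\tag{12}
$$
Taking $S=C$ and using (11), we obtain $\|r\|_p\lesssim\|C\|_p$. This completes the proof of Theorem 1. $\blacksquare$

## 6. The endpoint statements

### 6.1. Weak Schatten classes

Let $S^{p,q}$ be the class of operators whose singular values lie in the Lorentz space $\ell^{p,q}$.

**Corollary 5.** *For $1<p<\infty$, $0<q\le\infty$ and $b\in L^1_{\rm loc}$,*
$$
\|[b,R_j]\|_{S^{p,q}(L^2_\mu,L^2_\lambda)}\approx\|r\|_{\ell^{p,q}},
$$
*with constants depending also on $q$.*

The case $p=n\ge2$, $q=\infty$ is [LLWW, Theorem 1.6], which is proved there by a separate argument.

*Proof.* We use the standard real interpolation identities [BL, §§5.3, 7.3], [PSp]:
$$
(\ell^{p_0},\ell^{p_1})_{\eta,q}=\ell^{p,q},\qquad(S^{p_0},S^{p_1})_{\eta,q}=S^{p,q},
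$$
where $1<p_0<p<p_1<\infty$ and $1/p=(1-\eta)/p_0+\eta/p_1$. If either side of the claimed equivalence is finite, then Sections 4 and 5 apply with exponent $p_1$.

Keep fixed all the adapted families constructed there. Replacing $r$ in (8) by an arbitrary sequence, adding the four kernels and integrating over $\Omega$ defines a linear map $\Phi$ with $\Phi(r)=C$. By (4), $\Phi:\ell^{p_i}\to S^{p_i}$ is bounded for $i=0,1$. By (12), the linear map $\Psi(S)=(\langle Se_Q,f_Q\rangle)_Q$ is bounded from $S^{p_i}$ to $\ell^{p_i}$. Also $r\lesssim|\Psi(C)|$ by (11). Interpolating $\Phi$ and $\Psi$ gives the two inequalities. $\square$

### 6.2. When must the symbol be constant?

Without weights, $[b,R_j]\in S^n$ forces $b$ to be constant when $n\ge2$ [JW]. The same conclusion is asserted for all $\mu,\lambda\in A_2$ in [LLWW, Theorem 1.3] and in [LLSW, Theorem C(ii)]. In that generality it is false. The mollification argument in [LLWW, §5] assumes that the Schatten norm is unchanged when the weights are translated and $b$ is not. The true threshold depends on the local integrability of $\nu$.

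**Proposition 6.** *Let $n\ge2$ and $1<s\le n/(n-1)$.*

*(a) If $\nu\in L^s_{\rm loc}$ and $[b,R_j]\in S^p(L^2_\mu,L^2_\lambda)$ for some $0<p\le(n-1)s$, then $b$ is constant almost everywhere.*

*(b) For every finite $p>(n-1)s$ there are $\mu,\lambda\in A_2$ with $\nu\in L^s_{\rm loc}$, and a nonconstant $b\in{\rm VMO}_\nu$, such that $[b,R_j]\in S^p(L^2_\mu,L^2_\lambda)$.*

Thus the assertion of [LLWW] holds when $\nu\in L^{n/(n-1)}_{\rm loc}$. For general $A_2$ weights it fails at every $p\in(n-1,n]$.

*Proof of (a).* We may take $p=(n-1)s$. Then $1<p\le n\le s'$, and $r\in\ell^p$ by Theorem 1.

Let $t=2^{-k}$, and let $\phi_t$ be a standard mollifier supported in $B(0,t)$. Let $\nu_t(x)$ be the mean of $\nu$ over the cube of side $21\sqrt n\,t$ centred at $x$. If $x\in Q\in\mathcal D$ and $\ell(Q)=t$, then
$$
|\nabla(b*\phi_t)(x)|\lesssim t^{-n-1}\int_{Q^*}|b-b_{Q^*}|\lesssim t^{-1}r_Q\,\nu_t(x).
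$$
Fix a bounded box $I\times J\subset\mathbb R\times\mathbb R^{n-1}$. For $x'\in J$, let $\rho_t(x')^p$ be the sum of $r_Q^p$ over the dyadic cubes of side $t$ that meet $I\times\{x'\}$. By Hölder's inequality and $p\le s'$,
$$
\int_I|\partial_1(b*\phi_t)(x_1,x')|\,dx_1\lesssim t^{-1/s}\rho_t(x')\cdot\|\nu_t(\cdot,x')\|_{L^s(I)}.
$$
As $t\to0$, the second factor stays bounded in $L^s(J)$. The first factor tends to $0$ in $L^p(J)$, because $p/s=n-1$ gives
$$
\int_J\big(t^{-1/s}\rho_t\big)^p\,dx'\le\sum_{\ell(Q)=t}r_Q^p\longrightarrow0 .
$$
So the product tends to $0$ in measure, and hence almost everywhere along a subsequence. Since $b*\phi_t\to b$ almost everywhere, $b(\cdot,x')$ is essentially constant on $I$ for almost every $x'\in J$. Thus $\partial_1b=0$ as a distribution. The same argument applies to the other coordinates. $\square$

*Proof of (b).* Choose $\alpha$ with $(n-1)/p<\alpha<1/s$. Let $B$ be the unit ball, and put
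$$
d(x)=\min\{1,\operatorname{dist}(x,\partial B)\},\qquad\mu=d^{-\alpha},\qquad\lambda=d^{\alpha},\qquad b=1_B .
$$
For every cube $Q$ and $0<\varepsilon<1$, the part of $Q$ where $d<\varepsilon\sup_Qd$ has measure $O(\varepsilon|Q|)$. Since $\alpha<1$, the means of $d^{\pm\alpha}$ over $Q$ are therefore $O((\sup_Qd)^{\pm\alpha})$. So $\mu,\lambda\in A_2$. Also $\nu=d^{-\alpha}\in L^s_{\rm loc}$, because $\alpha s<1$.

We have $r_Q=0$ unless $Q^*$ meets $\partial B$. Consider the remaining cubes of a given side $t$.

* If $t\le1$, there are $O(t^{1-n})$ of them. For each, $\nu\gtrsim t^{-\alpha}$ on $Q^*$, so $r_Q\lesssim t^\alpha$.
* If $t>1$, there are $O(1)$ of them. Since $\nu\ge1$, each has $r_Q\le2|B|/|Q^*|\lesssim t^{-n}$.

Hence
$$
\sum_Qr_Q^p\lesssim\sum_{k\ge0}2^{k(n-1-\alpha p)}+\sum_{k\ge1}2^{-knp}<\infty,
$$
and $[b,R_j]\in S^p$ by Theorem 1.

In the same way, the $\nu$-weighted mean oscillation of $b$ on a ball of radius $t$ is $O(\min(t^\alpha,t^{-n}))$, and it vanishes on balls that miss $\partial B$. It therefore tends to $0$ uniformly on small, large and distant balls, which is the definition of $b\in{\rm VMO}_\nu$. $\square$

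For $n=p=2$ the counterexample can be checked without Theorem 1. If $b(x)\ne b(y)$, then $d(x),d(y)\le\min(1,|x-y|)$. Moreover, $|\{x:b(x)\ne b(x+z)\}|\lesssim\min(1,|z|)$. So the squared Hilbert–Schmidt norm satisfies
$$
\iint|k(x,y)|^2\,dx\,dy\lesssim\int_{\mathbb R^2}\frac{\min(1,|z|)^{2\alpha+1}}{|z|^4}\,dz<\infty\qquad\text{for }\tfrac12<\alpha<1 .
$$
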